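\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}

\begin{document}

\title[The critical Sobolev trace constant]{A short proof of the strict
estimate for the critical Sobolev trace constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Sobolev trace inequality, critical exponent, existence of extremals.
\\
\indent 2020 {\it Mathematics Subject Classification.} 46E35, 35J20, 35J92}

\begin{abstract}
Fern\'andez Bonder and Saintier proved that, for $1<p<(N+1)/2$, the critical
Sobolev trace constant of a smooth bounded domain of $\R^N$ with a ``good
point'' is strictly smaller than that of the half-space. We give a short proof
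in which one application of the divergence theorem and one of the mean value
theorem replace the asymptotic expansion of the Rayleigh quotient. The argument
works on every bounded Lipschitz domain and for every bounded potential.

It also gives test functions supported near any prescribed good point, as
required in the applications to optimal design.
\end{abstract}

\maketitle

\section{Introduction}

The best constant in the Sobolev trace inequality governs the solvability of
elliptic problems whose boundary condition has critical growth. The trace
embedding is not compact at the critical exponent, and the usual remedy, going
back to Aubin \cite{Aubin}, is to show that the constant of the domain is
strictly below that of a model space.

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain, $1<p<N$,
$p_*:=p(N-1)/(N-p)$ and $h\in L^\infty(\Omega)$. On
$X:=W^{1,p}(\Omega)\setminus W^{1,p}_0(\Omega)$ consider
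$$
Q(u):=\frac{\displaystyle\int_\Omega|\nabla u|^p+h(x)|u|^p\,dx}
{\displaystyle\Big(\int_{\p\Omega}|u|^{p_*}\,dS\Big)^{p/p_*}},
\qquad \lambda:=\inf_{u\in X}Q(u).
$$
The model space is $\R^N_+=\{(y,t):y\in\R^{N-1},\ t>0\}$. We write $K_p$ for
the smallest constant such that
$\|u\|_{L^{p_*}(\p\R^N_+)}^p\le K_p\|\nabla u\|_{L^p(\R^N_+)}^p$ for all
$u\in W^{1,p}(\R^N_+)$. It was determined by Escobar \cite{Escobar} for $p=2$
and by Nazaret \cite{Nazaret} for $1<p<N$: if
\begin{equation}\label{U}
U_\e(x):=|x+\e e_N|^{-\beta},\qquad \beta:=\frac{N-p}{p-1},\qquad \e>0,
\end{equation}
where $e_N=(0,\dots,0,1)$, then
\begin{equation}\label{Naz}
K_p^{-1}=\frac{\int_{\R^N_+}|\nabla U_\e|^p\,dx}
{\big(\int_{\p\R^N_+}U_\e^{p_*}\,dS\big)^{p/p_*}}.
\end{equation}

On a smooth domain, the strict inequality
\begin{equation}\label{strict}
\lambda<K_p^{-1}
\end{equation}
restores compactness, see \cite{BR}. It was obtained for $p=2$ by Adimurthi and
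Yadava \cite{AY} under a local geometric condition. The main theorem of
Fern\'andez Bonder and Saintier \cite[Theorem 1.1]{FBS} asserts \eqref{strict}
when $1<p<(N+1)/2$, $\Omega$ is smooth, $h\in C^1(\overline\Omega)$ is
\emph{coercive} (the numerator of $Q(u)$ is at least
$c\|u\|^p_{W^{1,p}(\Omega)}$ for some $c>0$ and all $u$), and $\p\Omega$ has a
``good point''.

To recall this notion, let $\kappa_i$ be the principal curvatures at
$x_0\in\p\Omega$, positive for a ball, and let $H(x_0)$ be their mean. The
point $x_0$ is good if, near $x_0$, the domain stays on one side of its tangent
plane at $x_0$, and either $H(x_0)>0$, or $H(x_0)=0$ and one of the following
holds:
\begin{itemize}
\item $h(x_0)<0$, with $p<\sqrt N$ if $N\le4$ and $p<2$ if $N\ge5$;
\item $N\ge5$, $p=2$ and
$\frac N{N-1}\sum\kappa_i^2-2\sum_{i<j}\kappa_i\kappa_j
<\frac{-8(N-1)h(x_0)}{(N-2)(N-4)}$;
\item $N\ge5$, $2<p<\frac{N+2}3$ and
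$\frac{p+N-2}{N-1}\sum\kappa_i^2-2\sum_{i<j}\kappa_i\kappa_j<0$.
\end{itemize}
The one-sided condition forces $\kappa_i\ge0$, so all the $\kappa_i$ vanish
when $H(x_0)=0$. Thus the third case never occurs, and every good point
satisfies
\begin{equation}\label{good}
H(x_0)>0,\qquad\text{or}\qquad h(x_0)<0\ \text{ and }\ p\le\sqrt N.
\end{equation}

The proof in \cite{FBS} evaluates $Q$ on a truncation of $U_\e$ and expands the
result to second order in $\e$, with coefficients given by Gamma functions.
Later work on related problems also proceeds by expansion at a point of
positive mean curvature, which every bounded $C^2$ domain has. We mention
Nazarov and Reznikov \cite{NR}, who obtain extremals on such domains even for
$p$ slightly above $(N+1)/2$; Fern\'andez Bonder, Saintier and Silva
\cite{FBSS}, who treat variable exponents in Fermi coordinates; and Maggi,
Neumayer and Tomasetti \cite{MNT}, who treat a family of doubly constrained
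problems for $N>2p$.

Here we prove the theorem of \cite{FBS} without expanding any of the integrals.
Smoothness, coercivity and the good point can all be dropped.

\begin{thm}\label{thm1}
Let $1<p<(N+1)/2$, let $\Omega\subset\R^N$ be a bounded Lipschitz domain and
let $h\in L^\infty(\Omega)$. Then $\lambda<K_p^{-1}$.
\end{thm}

The test functions are those of \cite{AY,FBS}, and as in \cite{FBS} we use
\eqref{Naz} to identify $K_p$. Everything else is calculus. The point is that
$|\nabla U_\e|^p$ is a constant multiple of $U_\e^{p_*}$, and that changing
$\e$ merely translates this function. By the divergence theorem, the boundary
integral in $Q(U_\e)$ is therefore bounded below in terms of the
$\e$-derivative of the gradient integral. So it is enough to estimate the
gradient integral, and a crude estimate will do: the mean value theorem then
selects a suitable $\e$.

Reading a Sobolev inequality, tested on the family of extremals, as a
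differential inequality in the parameter is an idea used by Ledoux
\cite{Ledoux} to prove rigidity for manifolds of nonnegative Ricci curvature
(see also Carron \cite{Carron}). Our proof is a boundary counterpart of that
idea. We are not aware of an earlier use of it for \eqref{strict}.

The optimal design results of \cite{FBS} need slightly more than
\eqref{strict}, namely a test function supported near a given good point. The
same proof provides one.

\begin{thm}\label{thm2}
Let $1<p<(N+1)/2$, let $\Omega$ be a bounded $C^2$ domain and let
$h\in C(\overline\Omega)$. Suppose that $x_0\in\p\Omega$ satisfies \eqref{good}
and that, near $x_0$, $\Omega$ stays on one side of its tangent plane at $x_0$.
Then for every $r>0$ there is $u\in X$, vanishing outside $B_r(x_0)$, with
$Q(u)<K_p^{-1}$.
\end{thm}

For a measurable set $A\subset\Omega$, let $\lambda_A$ be the infimum of $Q$
over the functions of $X$ that vanish a.e.\ in $A$. We recover the existence of
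extremals, \cite[Corollary 1.1 and Theorem 1.2]{FBS}.

\begin{coro}\label{coro1}
Let $1<p<(N+1)/2$, let $\Omega$ be smooth and bounded and let
$h\in C(\overline\Omega)$ be coercive. Then $\lambda$ is attained. So is
$\lambda_A$, whenever $A$ is disjoint from some ball centered at a good point.
\end{coro}

\subsection*{Organization of the paper}
Section 2 recalls the standard passage from the strict inequality to the
applications. Section 3, which is independent of it, contains the proofs of
Theorems \ref{thm1} and \ref{thm2}.

\section{Applications of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Proof of Corollary \ref{coro1}}
We use the concentration-compactness principle of Lions \cite{Lions} in the
following form (see also \cite[Lemma 2.1]{MNT}). If $\Omega$ is smooth and
bounded and $u_n\rightharpoonup u$ in $W^{1,p}(\Omega)$, there are at most
countably many numbers $m_i\ge0$ such that, along a subsequence,
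\begin{align*}
\lim\int_{\p\Omega}|u_n|^{p_*}\,dS&=\int_{\p\Omega}|u|^{p_*}\,dS+\sum m_i,\\
\lim\int_\Omega|\nabla u_n|^p\,dx&\ge\int_\Omega|\nabla u|^p\,dx
+K_p^{-1}\sum m_i^{p/p_*}.
\end{align*}

Write $\lambda=\lambda_\emptyset$. In both cases of the corollary,
$0<\lambda_A<K_p^{-1}$ by coercivity and Theorems \ref{thm1} and \ref{thm2}.
Take a minimizing sequence with $\|u_n\|_{L^{p_*}(\p\Omega)}=1$. It is bounded,
so we may assume that it converges, weakly in $W^{1,p}(\Omega)$ and strongly in
$L^p(\Omega)$, to some $u$ vanishing a.e.\ in $A$. Put
$m=\int_{\p\Omega}|u|^{p_*}\,dS$. Then $m+\sum m_i=1$ and, as $p<p_*$,
$$
\lambda_A\ge\int_\Omega|\nabla u|^p+h|u|^p\,dx+K_p^{-1}\sum m_i^{p/p_*}
\ge\lambda_A\,m+K_p^{-1}(1-m).
$$
Hence $m=1$ and $Q(u)=\lambda_A$. \qed

\subsection{The estimate for the optimal design problem}
Under the hypotheses of Theorem \ref{thm2}, let $0<\alpha<|\Omega|$. For small
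$r$, the set $\Omega\setminus B_r(x_0)$ has a subset of measure $\alpha$, and so
$\inf_{|A|=\alpha}\lambda_A<K_p^{-1}$. This is the estimate from which an
optimal set is obtained in \cite[Section 2.3]{FBS}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Below, $c$ and $C$ are positive constants that do not depend on $\e$ and may
change from line to line. We write $B_\e=B_\e(0)$ and
$B_\e^+=B_\e\cap\R^N_+$.

The hypothesis $p<(N+1)/2$ means that $\beta>1$, so we can fix $s$ with
$$
1<s<\min\{p,\beta\}.
$$
Since $\beta p_*=(\beta+1)p=N+\beta$, the functions \eqref{U} satisfy
\begin{equation}\label{identities}
U_\e^{p_*}=|x+\e e_N|^{-N-\beta},\qquad |\nabla U_\e|^p=\beta^p\,U_\e^{p_*}.
\end{equation}
By scaling,
$\int_{\R^{N-1}}U_\e^{p_*}(y,t)\,dy=\beta M(t+\e)^{-\beta-1}$ for $t\ge0$, where
$M=M(N,p)>0$. Integrating in $t$ and using \eqref{Naz}, we find
\begin{equation}\label{half}
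\int_{\R^N_+}U_\e^{p_*}\,dx=M\e^{-\beta},\qquad
K_p^{-1}=\frac{\beta^pM}{(\beta M)^{p/p_*}}.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}
Enclose $\Omega$ in a ball whose boundary touches $\p\Omega$. After a rigid
motion, $0\in\p\Omega$ and $\Omega\subset B_R(Re_N)\subset\R^N_+$. For small
$\e$ we have
\begin{equation}\label{volumes}
|B_\e\cap\Omega|\ge c\,\e^N,\qquad |B_\e^+\setminus\Omega|\ge c\,\e^{N+1}.
\end{equation}
Indeed, the Lipschitz domain $\Omega$ contains a truncated open cone with
vertex $0$, and it does not meet the set $\{|y|<\e/2,\ 0<t<|y|^2/(2R)\}$.

Guided by \eqref{half}, define a $C^1$ function $d=d(\e)>0$ by
\begin{equation}\label{d}
\int_\Omega U_\e^{p_*}\,dx=M\,d(\e)^{-\beta}.
\end{equation}
For the half-space one would have $d(\e)=\e$.

\begin{Step}\label{step1}
For small $\e$, we have $\e+c\,\e^2\le d(\e)\le C\e$.
\end{Step}

\begin{proof}[Proof of Step \ref{step1}]
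On $B_\e^+$ we have $U_\e^{p_*}\ge(2\e)^{-N-\beta}$. Hence, by \eqref{half} and
\eqref{volumes},
$$
c\,\e^{-\beta}\le\int_\Omega U_\e^{p_*}\,dx
\le M\e^{-\beta}-\int_{B_\e^+\setminus\Omega}U_\e^{p_*}\,dx
\le M\e^{-\beta}(1-c\,\e).
$$
Divide by $M$ and raise to the power $-1/\beta$.
\end{proof}

\begin{Step}\label{step2}
If $\e$ is small and $d'(\e)>0$, then
$$
Q(U_\e)\le K_p^{-1}\,\frac{1+C\e^s}{d'(\e)^{p/p_*}}.
$$
\end{Step}

\begin{proof}[Proof of Step \ref{step2}]
As $U_\e^{p_*}$ is a function of $x+\e e_N$, its derivatives in $t$ and in $\e$
agree. The divergence theorem and \eqref{d} give
\begin{equation}\label{den}
\int_{\p\Omega}U_\e^{p_*}\,dS\ge-\int_\Omega\p_t\big(U_\e^{p_*}\big)\,dx
=-\p_\e\int_\Omega U_\e^{p_*}\,dx=\beta M\,d^{-\beta-1}d'.
\end{equation}
On $\R^N_+$ we have $|x+\e e_N|\ge\max\{\e,|x|\}$, so that
$$
U_\e^p=|x+\e e_N|^{(s-\beta)+(p-s-N)}\le\e^{s-\beta}\,|x|^{p-s-N}.
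$$
The last factor is integrable on $\Omega$ because $s<p$. By
\eqref{identities}, \eqref{d} and the bound $d\le C\e$,
\begin{equation}\label{num}
\int_\Omega|\nabla U_\e|^p+hU_\e^p\,dx\le\beta^pMd^{-\beta}+C\e^{s-\beta}
\le\beta^pMd^{-\beta}(1+C\e^s).
\end{equation}
Divide \eqref{num} by the power $p/p_*$ of \eqref{den}. The powers of $d$
cancel, since $(\beta+1)p/p_*=\beta$, and the constant is $K_p^{-1}$ by
\eqref{half}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
By Step \ref{step1}, $d$ extends continuously to $0$ with $d(0)=0$. Given a
small $\eta>0$, the mean value theorem provides $\e\in(0,\eta)$ with
$d'(\e)=d(\eta)/\eta\ge1+c\,\eta$. By Step \ref{step2},
$$
\lambda\le Q(U_\e)\le K_p^{-1}\,\frac{1+C\eta^s}{(1+c\,\eta)^{p/p_*}}.
$$
Since $s>1$, the right-hand side is less than $K_p^{-1}$ when $\eta$ is small
enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
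After a rigid motion, and decreasing $r$ if necessary, we have $x_0=0$ and
$$
\Omega\cap B_r=\{(y,t)\in B_r:t>\rho(y)\},\qquad
0\le\rho(y)=\tfrac12\sum\kappa_iy_i^2+o(|y|^2).
$$
In particular, the first bound in \eqref{volumes} holds. Fix
$\phi\in C_c^\infty(B_{r/2})$ with $0\le\phi\le1$ and $\phi=1$ on $B_{r/4}$.
For $0<\e<r/8$ set
$$
u_\e(x):=\phi(x+\e e_N)\,U_\e(x),
$$
and now define $d$ by $\int_\Omega u_\e^{p_*}\,dx=Md(\e)^{-\beta}$. The
function $u_\e$ is smooth on $\overline\Omega$ and has the following
properties.
\begin{enumerate}
\item[(a)] In $\Omega$, it vanishes outside $B_r^+$ and satisfies
$0\le u_\e\le U_\e$, with $u_\e=U_\e$ on $B_\e\cap\Omega$.
\item[(b)] It is a fixed function of $x+\e e_N$. Hence \eqref{den} holds for
$u_\e$.
\item[(c)] $\int_\Omega|\nabla u_\e|^p\,dx\le\beta^pMd^{-\beta}+C$. Indeed,
$|\nabla u_\e|^p=\beta^pu_\e^{p_*}$ where $|x+\e e_N|<r/4$, and
$|\nabla u_\e|\le C$ elsewhere.
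\end{enumerate}

Suppose first that $H(0)>0$. Then the second bound in \eqref{volumes} holds as
well, since for small $\e$
$$
|B_\e^+\setminus\Omega|\ge\int_{|y|<\e/2}\rho\,dy
=\frac{H(0)+o(1)}2\int_{|y|<\e/2}|y|^2\,dy\ge c\,\e^{N+1}.
$$
By (a), the proof of Step \ref{step1} applies to the new $d$. By (a) and (c),
$u_\e$ satisfies \eqref{num}, the constant in (c) being absorbed in
$C\e^{s-\beta}$ because $s<\beta$. Together with (b), this gives
Step \ref{step2} for $u_\e$. The mean value theorem then yields, as above, an
$\e$ with $Q(u_\e)<K_p^{-1}$.

Suppose now that $h(0)<0$ and $p\le\sqrt N$, that is, $p\beta\ge N$. We may
assume that $r$ was chosen so that $h\le h(0)/2$ in $\Omega\cap B_r$. Since
$\Omega$ contains a truncated cone with vertex $0$, the function
$|x|^{-p\beta}$ is not integrable on $\Omega\cap B_{r/4}$. By Fatou's lemma,
$\int_\Omega hu_\e^p\,dx\to-\infty$ as $\e\to0$. So (c) gives, for all small
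$\e$,
$$
\int_\Omega|\nabla u_\e|^p+hu_\e^p\,dx<\beta^pMd^{-\beta}.
$$
As in Step \ref{step1}, (a), \eqref{half} and the first bound in
\eqref{volumes} give $\e\le d(\e)\le C\e$. By the mean value theorem there are
arbitrarily small $\e$ with $d'(\e)\ge1$. For these,
$\int_{\p\Omega}u_\e^{p_*}\,dS\ge\beta Md^{-\beta-1}$ by (b), and therefore
$Q(u_\e)<\beta^pM/(\beta M)^{p/p_*}=K_p^{-1}$. \qed

\end{document}
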